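\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumpt}{Assumption}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\vc}[1]{\bm{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ool}[1]{\overline{\overline{#1}}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{A short proof of the subexponential tail equivalence\\
of BMAP/GI/1 queues with and without retrials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Masuyama's theorem that exponential
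retrials do not change the subexponential tail of the stationary queue
length in the BMAP/GI/1 queue. The theorem is obtained under its
original assumption and for each background state. We first show that
the server is idle with conditional probability $O(1/k)$ when more than
$k$ customers are present. A balance equation then reduces the problem
to a scalar renewal inequality. One argument covers both queues, so the
known asymptotic formula for the queue without retrials is proved along
the way. No $G$- or $R$-matrices, stochastic decomposition or
asymptotics of level-dependent Markov chains are needed.
\end{abstract}

\section{Introduction}

In a single-server retrial queue, blocked customers wait in an
\emph{orbit} and ask for service again at random times. The server can
therefore be idle while customers are waiting (see \cite{FT} for the
general theory). It is natural to ask whether this lost time affects
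the tail of the queue length. We study the question for the following
class of tails.

\begin{defn}
A nonnegative random variable $Y$ with unbounded support is
\emph{subexponential}, written $Y\in\calS$, if two independent copies
$Y_1,Y_2$ of it satisfy $\PP(Y_1+Y_2>x)/\PP(Y>x)\to2$ as $x\to\infty$.
\end{defn}

Shang et al.~\cite{SLL} show that the stationary queue lengths of the
M/GI/1 queues with and without retrials are tail equivalent when the
latter is subexponential. Yamamuro~\cite{Yam} allows light-tailed
batches. Masuyama~\cite[Theorem~3.1]{Mas} proves the equivalence for a
batch Markovian arrival process (BMAP), under
Assumption~\ref{ass} below and with no separate condition on the
batch sizes. For Poisson input and regularly varying tails, Liu and
Zhao~\cite{LZ} and Liu et al.~\cite{LMZ} obtain finer asymptotics, the
latter with batches. For the BMAP theorem, the only earlier proof we
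know is that of \cite{Mas}.

That proof takes from \cite[Corollary~4.1]{Mas2} the asymptotics of the
queue without retrials, and transfers them through a matrix form of
stochastic decomposition and the $RG$-factorization. Its longest part
shows that the states with an idle server are negligible. There the
probability of an idle server and $k$ customers in orbit is multiplied
by $k$, and the resulting sequence is analyzed as the stationary
distribution of a level-dependent M/G/1-type chain.

We use the same factor $k$, but compare the idle states with the
\emph{unknown queue length tail itself}. This comparison is immediate,
and the resulting term is absorbed into the coefficient $1-\rho$ of a
balance equation, where $\rho$ is the traffic intensity. The background
state is eliminated at the cost of an error bounded by a multiple of
the probability of a single level. What is left is a scalar inequality.
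The only facts about $\calS$ that we use are the two textbook
statements in Proposition~\ref{prop-S}.

Several ingredients are known. Our balance equation \eqref{conv} is a
rearrangement of the second equation in \cite[Lemma~3.2]{Mas}, which
follows Kim et al.~\cite{KKK}. Without retrials it is due to
Takine~\cite{Tak}. We prove it below by a shortened form of the
calculation in \cite{Mas}. The fundamental matrix used in
Lemma~\ref{lem-scalar} is a standard tool for computing moments in
these queues \cite{Luc}. For the maximum of a random walk, it is
classical to obtain an upper bound from a geometric sum (see, e.g.,
\cite{Zac}) and a lower bound from the stationary equation
\cite[Theorem~5.1]{FKZ}. Our two bounds follow that pattern.

Section~\ref{sec-pre} fixes the notation and the assumption.
Section~\ref{sec-main} proves the theorem, apart from a lemma on
renewal inequalities, which is proved in Section~\ref{sec-key}.

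\section{Preliminary}\label{sec-pre}

\subsection{Basic definitions and notation}

Sequences are indexed by $\bbZ_+=\{0,1,\dots\}$. We write $\vc{I}$ for
the identity matrix and $\vc{e}$ for the column vector of ones. For
sequences of matrices, vectors or scalars, put
\[
\ol{\vc{M}}(k)=\sum_{l>k}\vc{M}(l),\qquad
\ool{\vc{M}}(k)=\sum_{l>k}\ol{\vc{M}}(l),\qquad
\wh{\vc{M}}(z)=\sum_{k\ge0}z^k\vc{M}(k),
\]
and $\vc{M}*\vc{N}(k)=\sum_{l=0}^k\vc{M}(l)\vc{N}(k-l)$. Inequalities
and limits are taken entrywise, and $\sim$ means that the ratios of
corresponding entries tend to one as $k\to\infty$. For nonnegative
summable sequences, splitting according to whether the index of
$\vc{M}$ exceeds $k$ gives
\begin{equation}\label{tail}
\ol{\vc{M}*\vc{N}}(k)
=\ol{\vc{M}}(k)\wh{\vc{N}}(1)+\vc{M}*\ol{\vc{N}}(k).
\end{equation}

\begin{prop}[{\cite[Lemma~3.2 and Theorem~3.37]{FKZ}}]\label{prop-S}
Let $Y\in\calS$.
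\begin{enumerate}
\item[(i)] $\PP(Y>k-n)\sim\PP(Y>k)$ for every fixed $n$.
\item[(ii)] Let $Y_1,Y_2,\dots$ be independent copies of $Y$, and let
$\nu$ be independent of them and geometric on $\bbZ_+$ with mean $m>0$.
Then $\PP(Y_1+\dots+Y_\nu>k)\sim m\,\PP(Y>k)$.
\end{enumerate}
\end{prop}

\subsection{BMAP/GI/1 queue without retrials}

The input is a BMAP $\{\vc{C},\vc{D}(k);k\ge1\}$ with background states,
or \emph{phases}, $1,\dots,M$ \cite{Luc}. Thus $[\vc{D}(k)]_{i,j}$ is
the intensity of a transition from phase $i$ to phase $j$ that brings
$k$ customers, and $[\vc{C}]_{i,j}$ ($i\ne j$) is that of a transition
that brings none. We put $\vc{D}(0)=\vc{O}$. The matrix
$\vc{C}+\wh{\vc{D}}(1)$ is an irreducible generator with stationary
probability vector $\vc{\pi}>\vc{0}$, and the arrival rate is
$\lambda=\vc{\pi}\sum_k k\vc{D}(k)\vc{e}>0$. Service times are i.i.d.\
copies of a random variable $T\ge0$ with mean $h\in(0,\infty)$, and are
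independent of the input. We always suppose that $\rho:=\lambda h<1$.

Let $[\vc{A}(k)]_{i,j}$ be the probability that a service begun in
phase $i$ sees $k$ arrivals and ends in phase $j$. Then
\[
\wh{\vc{A}}(z)=\EE\exp\{(\vc{C}+\wh{\vc{D}}(z))T\},\qquad 0\le z\le1.
\]
In particular, $\vc{A}:=\wh{\vc{A}}(1)$ is a positive stochastic matrix
with $\vc{\pi}\vc{A}=\vc{\pi}$. The vector
$\vc{\beta}:=\sum_{k\ge0}\ol{\vc{A}}(k)\vc{e}$ lists the mean numbers
of arrivals in a service, so $\vc{\pi}\vc{\beta}=\rho$.

The \emph{standard queue} has one server, who works whenever a customer
is present, and an unlimited waiting room. Let $\vc{x}(k)$ be the row
vector whose $j$th entry is its stationary probability of having $k$
customers in the system and phase $j$. The hypothesis of the theorem is
Assumption~2.1 of \cite{Mas}:

\begin{assumpt}\label{ass}
For some $\bbZ_+$-valued $Y\in\calS$ and some vector
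$\vc{c}^{\rm A}\ge\vc{0}$, $\vc{c}^{\rm A}\ne\vc{0}$,
\[
\lim_{k\to\infty}\frac{\ool{\vc{A}}(k)\vc{e}}{\PP(Y>k)}=\vc{c}^{\rm A}.
\]
\end{assumpt}

We write $f(k)=\PP(Y=k)$, so that $\ol{f}(k)=\PP(Y>k)>0$.

\section{Main results}\label{sec-main}

We derive the balance equation and the bound on idleness in
subsection~\ref{sub-model}, reduce them to scalar relations in
subsection~\ref{sub-scalar}, and deduce the theorem in
subsection~\ref{sub-thm}. Only the last step uses
Assumption~\ref{ass}.

\subsection{BMAP/GI/1 retrial queue}\label{sub-model}

The retrial queue has the same input and service times. When a batch
meets an idle server, one of its members starts service. All other
arriving customers enter the orbit, where each retries independently at
exponential rate $\mu\in(0,\infty)$ until it finds the server idle. We
let $\mu=\infty$ stand for the standard queue, with the waiting room as
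its orbit. \emph{From now on $\mu\in(0,\infty]$ is fixed.}

We describe the system by $(S,Q,J)$, where $S\in\{0,1\}$ is the number
in service, $Q$ is the number in orbit and $J$ is the phase. The queue
length is $L=S+Q$. Since $\rho<1$, the Markov chain of the values of
$(Q,J)$ at service completions is irreducible and positive recurrent
(see \cite[Theorem~3]{DK} for $\mu<\infty$ and \cite{Luc} for
$\mu=\infty$). The mean time from one completion to the next is at most
$h+\max_i[(-\vc{C})^{-1}\vc{e}]_i$, whatever the state. Hence the
completions that leave the system empty in phase $1$ divide time into
i.i.d.\ cycles of finite mean length. This length is nonlattice,
because a cycle opens with an exponential holding time. The limiting
probability of a state is therefore the mean time spent there per
cycle, divided by the mean cycle length
\cite[Chapter~VI, Theorem~1.2]{Asm}.

Let $(S,Q,J)$ have this limiting distribution, and define row vectors
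by
\[
[\vc{p}_s(k)]_j=\PP(S=s,Q=k,J=j),\qquad
[\vc{x}^{(\mu)}(k)]_j=\PP(L=k,J=j),
\]
and $\vc{q}(k)=\vc{p}_0(k)+\vc{p}_1(k)$. Thus
$\vc{x}^{(\infty)}(k)=\vc{x}(k)$ and $\sum_k\vc{q}(k)=\vc{\pi}$.

\begin{lem}\label{lem-balance}
For all $k\in\bbZ_+$, with $1/\infty=0$,
\begin{align}
\vc{x}^{(\mu)}(k)&=\vc{q}*\vc{A}(k),\label{conv}\\
\ol{\vc{p}}_0(k)\vc{e}&\le\frac{\PP(L>k)}{h\mu(k+1)}.\label{idle}
\end{align}
\end{lem}

\begin{proof}
By the \emph{rate} of an event we mean its expected number of
occurrences per cycle, divided by the mean cycle length. We regard
every arriving batch as joining the orbit, and every completion as
making the server idle, even if a service starts immediately
afterwards. Every service start is then a separate transition
$(0,k+1,j)\to(1,k,j)$. Let $[\vc{r}(k)]_j$ be its rate, and put
$\vc{r}(-1)=\vc{0}$.

During a service the orbit changes only through arrivals. By the strong
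Markov property at service starts, completions lead to $(0,k,j)$ at
rate $[\vc{r}*\vc{A}(k)]_j$, and for $0\le z\le1$,
\[
\wh{\vc{p}}_1(z)=\wh{\vc{r}}(z)\wh{\vc{B}}(z),\qquad\text{where }
\wh{\vc{B}}(z):=\EE\int_0^T\exp\{(\vc{C}+\wh{\vc{D}}(z))t\}\,{\rm d}t.
\]
In particular $h\wh{\vc{r}}(1)\vc{e}=\PP(S=1)$, so these rates are
finite. Each state $(0,k,j)$ is entered and left at the same rate,
visits of zero length included. This says that
\[
\vc{p}_0(k)\vc{C}+\vc{p}_0*\vc{D}(k)+\vc{r}*\vc{A}(k)=\vc{r}(k-1),
\]
or, in generating functions,
\[
\wh{\vc{p}}_0(z)(\vc{C}+\wh{\vc{D}}(z))
=\wh{\vc{r}}(z)(z\vc{I}-\wh{\vc{A}}(z)).
\]
Multiply on the right by $\wh{\vc{B}}(z)$, which commutes with
$\wh{\vc{A}}(z)$ and satisfies
$(\vc{C}+\wh{\vc{D}}(z))\wh{\vc{B}}(z)=\wh{\vc{A}}(z)-\vc{I}$. We get
\[
\wh{\vc{p}}_0(z)(\wh{\vc{A}}(z)-\vc{I})
=\wh{\vc{p}}_1(z)(z\vc{I}-\wh{\vc{A}}(z)).
\]
Hence $\wh{\vc{p}}_0(z)+z\wh{\vc{p}}_1(z)=\wh{\vc{q}}(z)\wh{\vc{A}}(z)$,
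which is \eqref{conv}.

If $\mu=\infty$, both sides of \eqref{idle} vanish. If $\mu<\infty$,
counting only the services started by a retrial gives
$\vc{r}(n-1)\ge n\mu\,\vc{p}_0(n)$. A service that starts with $L>k$
keeps $L>k$ for its whole duration, whose mean is $h$. Therefore
\[
\PP(L>k)\ge h\sum_{n>k}\vc{r}(n-1)\vc{e}
\ge h\mu(k+1)\,\ol{\vc{p}}_0(k)\vc{e}.\qedhere
\]
\end{proof}

\subsection{Reduction to scalar relations}\label{sub-scalar}

Put
\[
u(k)=\ol{\vc{q}}(k)\vc{e}=\PP(Q>k),\qquad
b(k)=\vc{p}_1(k)\vc{e}=\PP(S=1,Q=k).
\]
Then $\PP(L>k)=u(k)+b(k)$ and
\begin{equation}\label{local}
0\le b(k)\le u(k-1)-u(k),\qquad k\ge1.
\end{equation}
We write $O(b(k))$ for a scalar or vector whose entries are bounded in
absolute value by $b(k)$ times a constant independent of $k$.

\begin{lem}\label{lem-scalar}
There are numbers $\delta_k\ge0$ with $\delta_k\to0$ such that
\begin{align}
b(k)&=\vc{q}*\ol{\vc{A}}(k)\vc{e},\label{cross}\\
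\ol{\vc{x}}^{(\mu)}(k)&=u(k)\vc{\pi}+O(b(k)),\label{phase}\\
(1-\rho-\delta_k)u(k)&=\vc{q}*\ool{\vc{A}}(k)\vc{e}+O(b(k)).\label{scalar}
\end{align}
\end{lem}

\begin{proof}
Since $L=S+Q$, taking tails in \eqref{conv} by means of \eqref{tail}
gives
\begin{equation}\label{once}
\ol{\vc{q}}(k)+\vc{p}_1(k)=\ol{\vc{x}}^{(\mu)}(k)
=\ol{\vc{q}}(k)\vc{A}+\vc{q}*\ol{\vc{A}}(k).
\end{equation}
Multiplication by $\vc{e}$ yields \eqref{cross}. Thus $\vc{p}_1(k)$ and
$\vc{q}*\ol{\vc{A}}(k)$ are both nonnegative vectors with sum $b(k)$,
and \eqref{once} shows that
\[
(\ol{\vc{q}}(k)-u(k)\vc{\pi})(\vc{I}-\vc{A}+\vc{e}\vc{\pi})
=\ol{\vc{q}}(k)(\vc{I}-\vc{A})=O(b(k)).
\]
The matrix $\vc{I}-\vc{A}+\vc{e}\vc{\pi}$ is invertible. Indeed, a left
null vector $\vc{v}$ satisfies $\vc{v}\vc{e}=0$, hence
$\vc{v}\vc{A}=\vc{v}$, and so is a multiple of $\vc{\pi}$ with sum
zero. It follows that $\ol{\vc{q}}(k)=u(k)\vc{\pi}+O(b(k))$. Adding
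$\vc{p}_1(k)$ proves \eqref{phase}.

Now take tails in \eqref{cross}, again by \eqref{tail}, and use
$\vc{\pi}\vc{\beta}=\rho$:
\begin{align*}
u(k)-\ol{\vc{p}}_0(k)\vc{e}=\ol{b}(k)
&=\ol{\vc{q}}(k)\vc{\beta}+\vc{q}*\ool{\vc{A}}(k)\vc{e}\\
&=\rho u(k)+\vc{q}*\ool{\vc{A}}(k)\vc{e}+O(b(k)).
\end{align*}
By \eqref{idle}, we can write
$\ol{\vc{p}}_0(k)\vc{e}=\delta_k(u(k)+b(k))$ with
$0\le\delta_k\le1/\{h\mu(k+1)\}$. This proves \eqref{scalar}.
\end{proof}

\subsection{Subexponential tail equivalence}\label{sub-thm}

The next lemma, proved in Section~\ref{sec-key}, concerns sequences
only.

\begin{lem}\label{lem-key}
Let $\vc{q}(k)$ be nonnegative row vectors whose sum is a probability
vector $\vc{\pi}$, and put $u(k)=\ol{\vc{q}}(k)\vc{e}$. Let $f$ be the
mass function of a $\bbZ_+$-valued $Y\in\calS$, and let $\vc{w}(k)$ be
nonnegative column vectors with $\vc{w}(k)/\ol{f}(k)\to\vc{c}$, a
finite vector.
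\begin{enumerate}
\item[(i)] We have
$\liminf_{k\to\infty}\vc{q}*\vc{w}(k)/\ol{f}(k)\ge\vc{\pi}\vc{c}$.
\item[(ii)] If $u(k)\le\vc{q}*\vc{w}(k)$ for all large $k$, then
$\limsup_{k\to\infty}u(k)/\ol{f}(k)\le\vc{\pi}\vc{c}$.
\end{enumerate}
\end{lem}

\begin{thm}[Masuyama \cite{Mas,Mas2}]\label{thm}
Under Assumption~\ref{ass}, for every $\mu\in(0,\infty]$,
\begin{equation}\label{limit}
\lim_{k\to\infty}\frac{\ol{\vc{x}}^{(\mu)}(k)}{\PP(Y>k)}
=\frac{\vc{\pi}\vc{c}^{\rm A}}{1-\rho}\,\vc{\pi}.
\end{equation}
Consequently $\ol{\vc{x}}^{(\mu)}(k)\sim\ol{\vc{x}}(k)$.
\end{thm}

\begin{proof}
Choose $K\ge1$ so that the error term in \eqref{scalar} is at most
$Kb(k)$ in absolute value.

\emph{Upper bound.} Fix $\eta\in(0,1-\rho)$. By \eqref{scalar} and
\eqref{cross}, for all large $k$,
\[
u(k)\le\vc{q}*\vc{w}(k),\qquad\text{where }
\vc{w}(k):=\eta^{-1}\bigl(\ool{\vc{A}}(k)\vc{e}+K\ol{\vc{A}}(k)\vc{e}\bigr).
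\]
Assumption~\ref{ass} and Proposition~\ref{prop-S}(i) give
$\ol{\vc{A}}(k)\vc{e}=\ool{\vc{A}}(k-1)\vc{e}-\ool{\vc{A}}(k)\vc{e}
=o(\ol{f}(k))$. Hence $\vc{w}(k)/\ol{f}(k)\to\vc{c}^{\rm A}/\eta$. We
apply Lemma~\ref{lem-key}(ii) and let $\eta\uparrow1-\rho$ to obtain
\[
\limsup_{k\to\infty}\frac{u(k)}{\ol{f}(k)}
\le\frac{\vc{\pi}\vc{c}^{\rm A}}{1-\rho}.
\]

\emph{Lower bound.} Let $\ell=\liminf_{k\to\infty}u(k)/\ol{f}(k)$,
which we now know to be finite. From \eqref{scalar}, \eqref{local} and
$\delta_k\ge0$,
\[
Ku(k-1)\ge(K-1+\rho)u(k)+\vc{q}*\ool{\vc{A}}(k)\vc{e}.
\]
Divide by $\ol{f}(k)$ and take lower limits. As $K-1+\rho>0$,
Proposition~\ref{prop-S}(i) and Lemma~\ref{lem-key}(i) yield
$K\ell\ge(K-1+\rho)\ell+\vc{\pi}\vc{c}^{\rm A}$, that is,
$\ell\ge\vc{\pi}\vc{c}^{\rm A}/(1-\rho)$.

\emph{Conclusion.} We have shown that
$u(k)/\ol{f}(k)\to\vc{\pi}\vc{c}^{\rm A}/(1-\rho)$. Then
$b(k)=o(\ol{f}(k))$ by \eqref{local} and Proposition~\ref{prop-S}(i),
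and \eqref{limit} follows from \eqref{phase}. The limit is the same for
all $\mu\in(0,\infty]$, and its entries are positive because
$\vc{\pi}>\vc{0}$ and $\vc{c}^{\rm A}$ is nonnegative and nonzero.
Comparison with the case $\mu=\infty$ gives the last assertion.
\end{proof}

\begin{rem}
The key estimate of \cite{Mas} (Lemma~3.6 there) comes out as a
consequence, since \eqref{idle} and \eqref{limit} give
$\ol{\vc{p}}_0(k)\vc{e}=O(\PP(Y>k)/k)$. We do not reprove the exact
asymptotics of the auxiliary level-dependent chain in
\cite[Lemma~4.1(ii)]{Mas}, which are not part of the theorem.
\end{rem}

\section{Proof of a Key Lemma (Lemma~\ref{lem-key})}\label{sec-key}

By Proposition~\ref{prop-S}(i), $\vc{w}(k-n)/\ol{f}(k)\to\vc{c}$ for
each fixed $n$. Statement (i) is therefore Fatou's lemma for the sum
$\sum_{n\le k}\vc{q}(n)\vc{w}(k-n)/\ol{f}(k)$.

For (ii), fix $\gamma>\vc{\pi}\vc{c}$. Since $\vc{w}(k)/\ol{f}(k)$
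converges, there is $m>0$ such that $\vc{w}(k)\le m\ol{f}(k)\vc{e}$ for
all $k\in\bbZ_+$. Apply (i) to the nonnegative sequence
$m\ol{f}(k)\vc{e}-\vc{w}(k)$, whose ratio to $\ol{f}(k)$ tends to
$m\vc{e}-\vc{c}$. With $a(k):=\vc{q}(k)\vc{e}$, we find for all large
$k$ that
\[
u(k)\le\vc{q}*\vc{w}(k)\le m\,a*\ol{f}(k)-(m-\gamma)\ol{f}(k).
\]
Applying \eqref{tail} to both sides of $a*f=f*a$ gives
$u+a*\ol{f}=\ol{f}+f*u$. We use this to eliminate $a*\ol{f}$ and
obtain, for some $k_0$, the renewal inequality
\begin{equation}\label{renewal}
y(k):=(1+m)u(k)-m\,f*u(k)\le\gamma\ol{f}(k),\qquad k>k_0.
\end{equation}
Here $y(k)$ is defined by the same formula for all $k\in\bbZ_+$.

Let $g$ be the mass function of the geometric sum $Y_1+\dots+Y_\nu$ in
Proposition~\ref{prop-S}(ii), with $\EE\nu=m$. For $0\le z<1$ we have
$\wh{g}(z)=1/(1+m-m\wh{f}(z))$, and hence
\[
\wh{u}(z)=\wh{g}(z)\wh{y}(z),\qquad
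\frac{1-\wh{g}(z)}{1-z}=m\,\wh{g}(z)\,\frac{1-\wh{f}(z)}{1-z}.
\]
In terms of coefficients, $u=g*y$ and $\ol{g}=m\,g*\ol{f}$. Since
$\gamma>0$, \eqref{renewal} now gives
\[
u(k)\le\frac{\gamma}{m}\,\ol{g}(k)+\sum_{l=0}^{k_0}g(k-l)\,|y(l)|,
\qquad k>k_0.
\]
By Proposition~\ref{prop-S}, $\ol{g}(k)\sim m\ol{f}(k)$, and
$g(k-l)=\ol{g}(k-l-1)-\ol{g}(k-l)=o(\ol{f}(k))$ for each fixed $l$.
Thus $\limsup_{k\to\infty}u(k)/\ol{f}(k)\le\gamma$. Letting
$\gamma\downarrow\vc{\pi}\vc{c}$ proves (ii). \qed

\end{document}
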